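\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brel}{\beta_{\mathrm{rel}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ddiv}{div}

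\title{On K-stability of some Fano hypersurfaces of index 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the K-stability of an $n$-dimensional hypersurface of degree $na$ in $\PP(1,1,a,\dots,a)$, with arbitrary singularities, when $a$ is large with respect to $n$. The case $n=2$ is a theorem of Liu and Petracci. For threefolds we prove that K-stability coincides with GIT stability for every $a\geq 3$, and that this fails for $a=2$.
\end{abstract}

\maketitle

\section{Introduction}

A klt Fano variety carries a K\"ahler--Einstein (KE) metric exactly when it is K-polystable. This was the Yau--Tian--Donaldson Conjecture, and it is now a theorem \cite{CDS,Tia,Li22,LXZ}. It is still hard to test K-polystability on all the members of a given family, the singular ones included. The model result beyond surfaces is the equivalence of K-stability and GIT stability for cubic threefolds \cite{LiuXu}.

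Most of the work on weighted hypersurfaces concerns quasi-smooth ones: see \cite{KVW} for surfaces of Fano index $2$, and \cite{ST,CFST} for higher dimensions. Liu and Petracci \cite{LP} treated all surfaces of degree $2a$ in $\PP(1,1,a,a)$, for $a\geq2$. They proved that such a surface is K-semistable (resp.\ K-polystable) if and only if it can be written as $z_1^2+z_2^2+g(x,y)=0$ with $g$ a GIT semistable (resp.\ polystable) binary form. Kim, Liu and Wang \cite{KLW} described the K-moduli of another series of surfaces of index $2$. In higher dimension, the closest results that we know concern Casagrande--Druel varieties \cite{CDG,Mal}. Like the surfaces of \cite{LP}, these are swept out by conics and have a $\Gm$-action.

In this paper we extend the theorem of Liu and Petracci to every dimension. Let $n\geq2$ and $a\geq 2$. Let $X=(P=0)$ be a hypersurface of degree $na$ in $\PP(1,1,a,\dots,a)$, with coordinates $x,y$ of degree $1$ and $z_1,\dots,z_n$ of degree $a$. A general $X$ is a Fano $n$-fold of index $2$, and it is K-stable if $n\geq3$ by \cite{ST}. For $n\geq 3$ one cannot in general separate $x,y$ from the $z_i$, and the double cover used in \cite{LP} is not available.

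We use the pencil spanned by $x$ and $y$. Write $P=\sum_{j=0}^nP_j$, where $P_j$ has degree $ja$ in $x,y$. Set
\[
F(z)=P_0,\qquad E=(F=0)\subset\PP^{n-1},\qquad \eps=\frac{2n}{(n+1)a}.
\]
The member of the pencil over $p=[x,y]\in\PP^1$ is the hypersurface $Y_p=(\sum_j z_0^jP_j=0)$ of degree $n$ in $\PP^n$, and $E$ is its section by $z_0=0$. We call $(Y_p,(1-\eps)E)$ the \emph{fibre} over $p$. If $F\neq0$, the fibres form a family over $\PP^1$ whose CM degree is $n(n-1)a\eps^n$. If $F=0$, we regard them as not K-semistable.

Suppose that the general fibre is K-semistable, and let $p=(x=0)$. Pull the family back to the cover $C\to\PP^1$ given by $(x/y)^{1/e}$. For a suitable $e$ one can replace the fibre over $p$, in a Galois equivariant way, by a K-semistable log Fano pair. This follows from the properness of K-moduli \cite{LXZ} and from \cite[Theorem~1.1]{BIS}. We call the new family $(\cY,(1-\eps)\cE')\to C$ a \emph{filling} at $p$. We define $\mu_p$ to be the fraction of the CM degree which is lost:
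\[
-\tfrac1e\bigl(-K_{\cY/C}-(1-\eps)\cE'\bigr)^n=(1-\mu_p)\,n(n-1)a\eps^n .
\]
This number does not depend on the filling, and it is zero if the fibre over $p$ is K-semistable. Consider the following conditions.
\begin{itemize}
\item[(ss)] The general fibre is K-semistable, and $\mu_p\leq\frac12$ for all $p$.
\item[(ps)] Condition (ss) holds, the general fibre is K-polystable, and either $\mu_p<\frac12$ for all $p$ or $X$ has a $\Gm$-action which is non-trivial on $\PP^1$.
\item[(s)] The general fibre is K-stable, and $\mu_p<\frac12$ for all $p$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $X$ be a hypersurface of degree $na$ and dimension $n\geq 2$ in $\PP(1,1,a,\dots,a)$.
\begin{enumerate}
\item For every $a\geq2$, if \textup{(ss)} (resp.\ \textup{(s)}) holds then $X$ is K-semistable (resp.\ K-stable).
\item There is an integer $a_0(n)$ such that, for $a\geq a_0(n)$, $X$ is K-semistable (resp.\ K-polystable, K-stable) if and only if \textup{(ss)} (resp.\ \textup{(ps)}, \textup{(s)}) holds.
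\item The smallest possible value of $a_0(3)$ is $3$.
\end{enumerate}
\end{theorem}

For $n=2$ the general fibre is K-semistable exactly when $P$ can be written as $z_1^2+z_2^2+g$ with $g\neq0$. In that case $\mu_p=\mult_p(g)/2a$. So the theorem of \cite{LP} is statement (2) for $n=2$, with $a_0(2)=2$.

For threefolds the criterion becomes one of Hilbert--Mumford type. Let $G$ be the automorphism group of the graded ring $\CC[x,y,z_1,\dots,z_n]$. A \emph{system of coordinates} is the image of $x,y,z_1,\dots,z_n$ under an element of $G$. Given rational weights $\lambda=(u_1,u_2;w_1,\dots,w_n)$ on such a system, we put $U=u_1+u_2$ and $W=\sum w_i$, and we denote by $D$ the smallest weight of a monomial of $P$. For $n=3$ we call $P$ \emph{GIT semistable} if
\[
3aU+(6a-3)W\geq(6a-1)D
\]
for all coordinates and all weights. It is \emph{GIT polystable} if moreover its $G$-orbit is closed among the semistable forms. It is \emph{GIT stable} if it is polystable with finite stabiliser.

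\begin{theorem}\label{thm:three}
Let $a\geq3$ and let $X=(P=0)$ be a hypersurface of degree $3a$ in $\PP(1,1,a,a,a)$. Then $X$ is K-semistable (resp.\ K-polystable, K-stable) if and only if $P$ is GIT semistable (resp.\ polystable, stable). This is false for $a=2$.
\end{theorem}

When $E$ is smooth, the answer is given by binary forms in every dimension. Fix a complement of $\langle\partial_1F,\dots,\partial_nF\rangle$ in the space of forms of degree $n-1$ in $z$. After a unique substitution $z_i\mapsto z_i+h_i(x,y)$, the coefficients of $P_1$, as a form in $x,y$, lie in this complement. Then write
\[
P=F(z)+\sum_{|I|<n}g_I(x,y)z^I .
\]
The group $\mathrm{SL}_2$ acts on the tuple of binary forms $g=(g_I)$.

\begin{theorem}\label{thm:smooth}
Assume that $E$ is smooth, and that either $n\geq4$ and $a\geq2n+2$, or $n=3$ and $a\geq5$. Then $X$ is K-semistable (resp.\ K-polystable, K-stable) if and only if $g\neq0$ and $g$ is GIT semistable (resp.\ polystable, stable).
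\end{theorem}

\begin{cor}\label{cor:KE}
Under the assumptions of Theorem~\ref{thm:smooth}, if $X\setminus E$ has no point of multiplicity $n$, then $X$ is K-stable and admits a KE metric. For these $n$ and $a$, this applies to every quasi-smooth $X$.
\end{cor}

The bound in Theorem~\ref{thm:smooth} is optimal for $n=3$. For $n\geq4$ it is optimal up to an additive constant, since the statement fails for $2\leq a\leq2n-4$ (Proposition~\ref{prop:sharp}). We do not determine the exact bound for $n\geq4$. Nor do we have an explicit value of $a_0(n)$ for $n\geq4$, because ours comes from the ACC for log canonical thresholds.

The proofs compare the $\beta$-invariant of $X$ with a $\beta$-invariant relative to the pencil. Relative invariants of this kind are studied in \cite{BLXZ}. The use of bases compatible with two filtrations comes from \cite{AZ}, and the use of the ACC near the Calabi--Yau wall comes from \cite{ADL}. For threefolds we rely on the description of K-stable cubic surfaces with boundary in \cite{GM,MPZ}.

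\subsection*{Notation and conventions}
We work over $\CC$ and refer to \cite{Xu} for K-stability. K-semistable varieties and pairs are in particular normal and klt. The general fibre is the geometric generic fibre. A \emph{valuation} is a positive rational multiple of a divisorial valuation.

We use the following facts. A log Fano pair is K-semistable (resp.\ K-stable) if and only if $\beta(v)\geq0$ (resp.\ $>0$) for all $v$ \cite{Fuj,Li17,BX}. A K-semistable pair is K-polystable if and only if every $v$ with $\beta(v)=0$ is induced by a $\Gm$-action \cite{BX}. It is enough to test the valuations which are invariant under a given torus \cite{LWX}. On a K-semistable pair, twisting such a valuation by a rational cocharacter changes neither $\beta$ nor the associated graded ring \cite{Li22}. A pair is K-stable if and only if it is K-polystable and has no non-trivial $\Gm$-action.

\section{Proofs}

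If $F=0$, then $X$ is a Cartier divisor which contains the codimension $2$ singular locus of the ambient space, so $X$ is not normal. Except in Lemma~\ref{lem:cubic}, we assume from now on that $F\neq0$. Let $R=\CC[x,y,z]/(P)$, and let $H_x,H_y$ be the divisors cut out by $x,y$. Let $\tilde X\to\PP^1$ be the family of the $Y_p$, with the divisor $\cE=(z_0=0)\cong E\times\PP^1$. The normal bundle of $\cE$ is $\cO_E(1)\boxtimes\cO(-a)$, and $K_{\tilde X/\PP^1}\sim-\cE$. This gives the CM degree stated above.

Assume that $X$ is integral. We set $y=1$ and $K=\CC(x)$. A valuation $v$ on $X$ is \emph{horizontal} if it is trivial on $K$. Otherwise it lies over a point $p$, and we choose $x,y$ so that $p=(x=0)$. In both cases $v|_K=v(x)\ord_0$. Put
\[
\omega=\frac{dz_1\wedge\dots\wedge dz_n}{dP},\qquad \Omega=\frac{dx}{x}\wedge\omega .
\]
Let $A(v)$ be the log discrepancy with respect to $\Omega$, so that $A(\ord_\Gamma)=1+\ord_\Gamma\Omega$. It is the log discrepancy of the pair $(X,H_x+H_y)$. If $X$ is not normal, log discrepancies and $\beta_X$ refer to the normalisation, with the conductor added to the boundary.

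Choose monomials $b_1,b_2,\dots$ of degrees $d_1\leq d_2\leq\dots$ in $z$ which form a basis of $\CC[z]/(F)$. They form a $\CC[x,y]$-basis of $R$. Those with $d_i\leq j$ form a $K$-basis $b$ of $V_j=H^0(Y_K,jE)$, where $Y_K$ is the generic fibre. We have $N_j:=\dim_KV_j\sim nj^{n-1}/(n-1)!$. Define
\[
\sigma_j(v)=\sup_c\Bigl(\sum_iv(c_i)-v(\det(c/b))\Bigr),\qquad
\sigma(v)=\limsup_{j\to\infty}\frac{\sigma_j(v)}{jN_j},
\]
where $c$ runs over the $K$-bases of $V_j$, and put
\[
\brel(v)=A(v)-\eps\,\sigma(v).
\]

Call $c$ \emph{orthogonal} if $v(\sum\phi_ic_i)=\min v(\phi_ic_i)$ for all $\phi_i\in K$. Expanding the determinant shows that an orthogonal basis attains the supremum. Extending bases by monomials shows that $\sigma_j\leq\sigma_{j+1}+O(j^{n-1})$. So the upper and lower limits of $\sigma_j/jN_j$ can be computed along the multiples of any fixed integer. If $v$ is horizontal, $\brel(v)$ is the $\beta$-invariant of $v$ on $(Y_K,(1-\eps)E)$.

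We filter $R_\ell$ by $v(s/y^\ell)$. We say that $v$ is \emph{split} if $\gr_vR$ is a finitely generated algebra and a free $\CC[x,y]$-module.

\begin{proposition}\label{prop:key}
We have $\beta_X(v)\geq\frac{n-1}{n+1}v(x)+\brel(v)$, with equality if $v$ is split.
\end{proposition}

\begin{proof}
Let $\Sigma_\ell$ be the sum of the values of $v$ on a basis of $R_{\ell a}$ compatible with $v$. Since $-K_X\sim H_x+H_y\sim2H_y$, we have
\begin{equation}\label{eq:beta}
\beta_X(v)=A(v)+v(x)-2\lim_{\ell\to\infty}\frac{\Sigma_\ell}{\ell a\dim R_{\ell a}} .
\end{equation}
The space $R_{\ell a}$ has the basis $x^kb_i$, where $0\leq k\leq\ell a$ and $d_i\leq j(k):=\lfloor\ell-k/a\rfloor$. Order it by increasing $i$ and, for fixed $i$, by decreasing $k$. Any two filtrations of a vector space have a common compatible basis. So there is a basis $s_{k,i}$ compatible with $v$ such that $s_{k,i}-x^kb_i$ is a combination of earlier monomials.

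For fixed $k$, the elements $x^{-k}s_{k,i}$ form a $K$-basis of $V_{j(k)}$. Its matrix with respect to $b$ is triangular, with diagonal entries in $1+x\CC[x]$. Hence
\begin{equation}\label{eq:sum}
\Sigma_\ell\leq\sum_{k=0}^{\ell a}\bigl(k\,v(x)N_{j(k)}+\sigma_{j(k)}(v)\bigr).
\end{equation}
The sums $\sum_kkN_{j(k)}$ and $\sum_kj(k)N_{j(k)}$, divided by $\ell a\sum_kN_{j(k)}$, tend to $\frac1{n+1}$ and to $\frac{n}{(n+1)a}=\frac\eps2$ respectively. The inequality now follows from \eqref{eq:beta}.

If $v$ is split, lift a bihomogeneous $\CC[x,y]$-basis of $\gr_vR$ to homogeneous elements $c_i\in R$. They are orthogonal and form a $\CC[x,y]$-basis of $R$. Those of degree at most $ja$ form a basis of $V_j$ with $\det(c/b)\in\CC^*$. The elements $x^kc_i$ are compatible with $v$, so \eqref{eq:sum} is an equality. By finite generation, the upper limit which defines $\sigma(v)$ is a limit.
\end{proof}

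\begin{lemma}\label{lem:filling}
Let $\cY$ be a filling at $p$ with special fibre $Y'$, and let $v_p$ be the restriction of $\frac1e\ord_{Y'}$ to $\CC(X)$. For every $v$ over $p$ with $v(x)=1$ we have
\[
\brel(v)\geq\brel(v_p)=-\frac{2(n-1)}{n+1}\,\mu_p .
\]
If the special fibre is K-stable, equality holds only for $v=v_p$.
\end{lemma}

\begin{proof}
Let $K'=\CC(C)$, and let $j$ be large and divisible. The sections of $j\cE'$ near $Y'$ form a lattice $L_j\subset V_j\otimes K'$ over the local ring of $C$. Every basis $s$ of $L_j$ restricts to a basis of $H^0(Y',j\cE'|_{Y'})$. By equivariance, $L_j$ has a basis made of elements of $V_j$ multiplied by powers of $x^{1/e}$. Therefore $\sigma_j(v_p)=-v_p(\det(s/b))$.

This means that passing to the filling raises the degree of the direct image of $\cO(j\cE)$ on $C$ by $e\sigma_j(v_p)$. By asymptotic Riemann--Roch, $\frac1e\cE'^n=\cE^n+n^2\sigma(v_p)$. Moreover $K_{\cY/C}=\ddiv\omega=-\cE'+eA(v_p)Y'$. So
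\[
-\tfrac1e\bigl(-K_{\cY/C}-(1-\eps)\cE'\bigr)^n=-\eps^n\cE^n+n^2\eps^{n-1}\brel(v_p).
\]
This is the stated formula for $\brel(v_p)$.

Now extend $v$ to $\CC(\cY)$. Its log discrepancy for the pair $(\cY,(1-\eps)\cE'+Y')$ is
\[
A'=A(v)-A(v_p)+\eps v(\cE').
\]
This pair is plt near $Y'$, so $A'\geq0$, with equality only for $v=v_p$.

Let $c$ be a $K$-basis of $V_j$. Consider the additive norm on $V_j\otimes K'$ for which $c$ is orthogonal with values $v(c_i)$. It is bounded above by $v$. By the theory of elementary divisors it has an orthogonal basis $s$ which is a basis of $L_j$. Hence
\[
\sum v(c_i)-v(\det(c/b))\leq\sum v(s_i)+\sigma_j(v_p).
\]
The divisor $\Delta=\frac{\eps}{jN_j}\sum_i(\ddiv s_i+j\cE')$ restricts to a basis type divisor of the special fibre. By inversion of adjunction $A'\geq\delta_jv(\Delta)$, where the numbers $\delta_j$ tend to the stability threshold $\delta$ of the special fibre \cite{BJ}. In the limit we obtain $A'/\delta\geq\eps(\sigma(v)-\sigma(v_p)+v(\cE'))$, that is,
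\[
\brel(v)-\brel(v_p)\geq(1-\delta^{-1})A' .
\]
Finally $\delta\geq1$, and $\delta>1$ if the special fibre is K-stable \cite{LXZ}.
\end{proof}

In particular $\mu_p$ does not depend on the filling. By Proposition~\ref{prop:key}, every valuation over $p$ satisfies
\begin{equation}\label{eq:vertical}
\beta_X(v)\geq\frac{n-1}{n+1}(1-2\mu_p)\,v(x),
\end{equation}
and equality holds for $v_p$ if $v_p$ is split.

\begin{lemma}\label{lem:split}
Assume that $X$ is klt and that $(X,H_x+H_y)$ is lc. Then every $v$ with $A(v)=0$ is split.
\end{lemma}

\begin{proof}
Scale $v$ so that it takes integer values. By \cite{BCHM}, the divisor of $v$ can be extracted on a variety of Fano type, so the Rees algebra
\[
\mathcal R=\bigoplus_{\ell,k}\{s\in R_\ell\mid v(s/y^\ell)\geq k\}\,\tau^{-k}
\]
is finitely generated. It is normal, and $\mathcal R/(\tau)=\gr_vR$. Put $x'=x\tau^{-v(x)}$.

As $A(v)=0$, the divisor of the form $\Omega\wedge\frac{dy}y\wedge\frac{d\tau}\tau$ on $Z=\Spec\mathcal R$ is $-\ddiv(\tau x'y)$. This form has non-negative log discrepancies, because the product of $(X,H_x+H_y)$ with two copies of $(\PP^1,0+\infty)$ is a proper lc pair. Hence $(Z,\ddiv(\tau x'y))$ is lc. Since $\Spec R$ is klt, it follows that $Z$ is klt, hence Cohen--Macaulay.

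By \cite[Theorem~18.22]{Kol}, an lc boundary cannot contain three Cartier divisors through a point of codimension at most $2$. So $\tau,x',y$ is a regular sequence. Thus $x,y$ is a regular sequence on $\gr_vR$, which is therefore free over $\CC[x,y]$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Statement \textup{(1)} of Theorem~\ref{thm:main} holds. Moreover, \textup{(ps)} implies that $X$ is K-polystable if the general fibre is K-stable or if $(\PP^{n-1},E)$ is lc. In the latter case every $\Gm$-action on the general fibre comes from one on $X$.
\end{lemma}

\begin{proof}
Assume (ss). Then $X$ is integral. We have $\beta_X(v)\geq0$ for horizontal $v$ by Proposition~\ref{prop:key}, and for the other $v$ by \eqref{eq:vertical}. So all log discrepancies are positive, and the conductor is zero. Thus $X$ is normal, klt and K-semistable. Under (s) all these inequalities are strict, so $X$ is K-stable.

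Suppose that $(\PP^{n-1},E)$ is lc. This pair has no non-trivial $\mathbb G_\mathrm a$-action. Indeed, the volume form with a pole along $E$ would be invariant, so it would have a double pole at infinity on a birational model $\PP^1\times Z$. It follows that the $\partial_iF$ are linearly independent, and that the identity component of the stabiliser of the line $\CC F$ in $\mathrm{GL}_n$ is a torus.

A $\Gm$-action on the general fibre has the form $z\mapsto Mz+h$ and multiplies $P$ by a character $\chi$. Here $M$ is a cocharacter of that torus, so it does not depend on $x$. The identity
\[
\sum_ih_i\,(\partial_iF)(Mz)=\chi P_1(x,1,z)-P_1(x,1,Mz)
\]
shows that the $h_i$ are polynomials in $x$ of degree at most $a$. So the action extends to $X$.

Finally assume (ps), and let $\beta_X(v)=0$. If all $\mu_p<\frac12$, then $v$ is horizontal by \eqref{eq:vertical}. Otherwise $X$ has a $\Gm$-action which is non-trivial on $\PP^1$. We may then assume that $v$ is invariant, and twist it so that it becomes trivial or horizontal. For a horizontal $v$, Proposition~\ref{prop:key} gives $\brel(v)=0$. This is impossible if the general fibre is K-stable. Otherwise $v$ is induced by a $\Gm$-action on the general fibre, hence by one on $X$.
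\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (2). Statement (3) will follow from the proof of Theorem~\ref{thm:three} and from Proposition~\ref{prop:sharp}.

By the ACC for log canonical thresholds \cite{HMX}, there is $\gamma_n\in(0,1)$ with the following property. Let $\dim Z\leq n+1$, and let $B,B'$ be effective integral divisors on $Z$, with $B'$ being $\QQ$-Cartier. If $(Z,B+(1-\gamma_n)B')$ is lc, then so is $(Z,B+B')$. Let $a\geq2/\gamma_n$, so that $\eps<2/a\leq\gamma_n$. By Lemma~\ref{lem:sufficient} we may assume that $X$ is K-semistable.

We first show that $(X,H_x+H_y)$ is lc. By inversion of adjunction, the weighted projective space with boundary $X$ is plt. Blow up $(x=y=0)$. We get a $\PP^n$-bundle $\tilde\PP\to\PP^1$ with exceptional divisor $Z_0=\PP^{n-1}\times\PP^1$, and the crepant boundary is $\tilde X+(1-\frac2a)Z_0$. So $(\tilde\PP,\tilde X+Z_0)$ is lc. By adjunction $(\PP^{n-1},E)$ is lc, and so is its cone $(\bA^n,\ddiv F)$. By inversion of adjunction and homogeneity, $(\bA^{n+2},\ddiv(xyP))$ is lc. Hence $(X,H_x+H_y)$ is lc for every choice of $x,y$. In particular, (ps) implies K-polystability by Lemma~\ref{lem:sufficient}. Also $(Y_K,E)$ is lc and $(Y_K,(1-\frac2a)E)$ is klt, so the general fibre is klt.

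Next, let $(\cY,(1-\eps)\cE')$ be either a filling or a non-trivial special test configuration of the generic fibre defined over $K$. Let $Y'$ be its special fibre, and let $v$ be the valuation on $X$ which it defines. We claim that $v$ is split. Let $\pi$ be the local parameter on the base. Near $Y'$ we have
\[
\ddiv\Bigl(\frac{d\pi}{\pi}\wedge\omega\Bigr)=-\cE'-Y'+m\ddiv\pi,
\]
where $m$ is a positive multiple of $A(v)\geq0$. As $K_\cY+(1-\eps)\cE'$ is $\QQ$-Cartier, so is $\cE'$. By the choice of $a$, the pair $(\cY,\cE'+Y')$ is lc near $Y'$. A component of the fibre over $\pi=0$ of the original family has log discrepancy $0$ for the above form, hence $-m$ for this pair. So $A(v)=0$, and the claim follows from Lemma~\ref{lem:split}.

By \cite[Theorem~1.1]{Zhu} and \cite{LiXu}, the K-semistability and the K-polystability of the general fibre can be tested on special test configurations defined over $K$. For these, the claim gives $\brel(v)=\beta_X(v)\geq0$. So the general fibre is K-semistable. For fillings, the claim gives $\frac{n-1}{n+1}(1-2\mu_p)=\beta_X(v_p)\geq0$. Thus (ss) holds.

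Assume that $X$ is K-polystable. If a special test configuration as above has $\brel(v)=0$, then $v$ is induced by a $\Gm$-action on $X$. This action is trivial on $\PP^1$, so the test configuration is a product. Hence the general fibre is K-polystable. If $\mu_p=\frac12$, then $v_p$ is induced by a $\Gm$-action, which is non-trivial on $\PP^1$. Thus (ps) holds.

If $X$ is K-stable, it has no non-trivial $\Gm$-action. By Lemma~\ref{lem:sufficient} the general fibre has none either, so (ps) gives (s).
\end{proof}

\begin{remark}\label{rem:weights}
Given weights $\lambda$, let $P^\lambda$ be the part of $P$ of lowest weight, and put
\[
\Fut(P,\lambda)=U+W-D-\frac{2}{n+1}\Bigl(U+\frac Wa-\frac D{na}\Bigr).
\]
This number does not change if we add to $\lambda$ a multiple of $\deg=(1,1;a,\dots,a)$.
\begin{enumerate}
\item If $X$ is K-semistable, then $\Fut(P,\lambda)\geq0$. Indeed, degenerate $\Spec R$ to $(P^\lambda=0)$, normalise the total space, and let $v$ be the valuation given by a component of the central fibre. By adjunction, its log discrepancy on $\Spec R$ is at most $U+W-D$. Moreover $v$ dominates the weight filtration, whose mean weight on $R_\ell$ is $\frac{\ell}{n+1}(U+\frac Wa-\frac D{na})+o(\ell)$. So $\beta_X(v)\leq\Fut(P,\lambda)$, with equality if the central fibre is integral.

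The same argument works if $X$ is re-embedded as a complete intersection, provided that the initial forms of the equations form a regular sequence. A variable of degree $d$ and weight $w$ then contributes $w\bigl(1-\frac2{(n+1)d}\bigr)$ to $\Fut$. An equation contributes the same expression with the opposite sign.

\item Suppose that $(u_1,u_2)=(1,0)$ and that the general fibre of $P^\lambda$ is K-semistable. Then $x^{-D}P(x,1,x^{w_1}z_1,\dots,x^{w_n}z_n)$ defines a filling at $p=(x=0)$. We have $\gr_{v_p}R=\CC[x,y,z]/(P^\lambda)$, so $v_p$ is split and
\begin{equation}\label{eq:monomial}
\Fut(P,\lambda)=\beta_X(v_p)=\frac{n-1}{n+1}(1-2\mu_p).
\end{equation}
\end{enumerate}
\end{remark}

We turn to the case $n=3$, where $6a\Fut(P,\lambda)=3aU+(6a-3)W-(6a-1)D$. The group $\mathrm{SL}_4$ acts on pairs made of a cubic surface and a plane. We speak of $t$-stability for the polarisation $\cO(1,t)$. By \cite[Theorem~1.1]{MPZ}, the K-moduli stack of the pairs $(Y,(1-\eps)E)$ is the GIT stack for $t=\frac{6a-9}{6a-1}$.

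For $a=2$, $a=3$, $a=4$ and $a\geq5$, this value of $t$ lies respectively in the chambers $(\frac15,\frac13)$, $(\frac37,\frac59)$, $(\frac59,\frac9{13})$ and $(\frac9{13},1)$ of \cite{GM}. By \cite[Theorem~2.1]{GM}, for $a\geq3$ a pair is K-stable if and only if the following hold:
\begin{itemize}
\item $E$ has at worst a tacnode if $a=3$, a cusp if $a=4$, and nodes if $a\geq5$;
\item the singular points of $Y$ on $E$ are of type $\sA_1$ and are nodes of $E$;
\item $Y$ has Du Val singularities, with no $\sE_6$ if $a\leq4$ and no $\sD_5$ if $a=3$.
\end{itemize}
By \cite[Theorem~2.2]{GM}, the only other K-polystable pair is given by $z_1z_2z_3+z_0^3$. By the same theorem, the pair given by $z_3(z_1z_3-z_2^2)+z_0z_1^2$ is $\frac59$-semistable.

Thus a filling at $p$ has an equation $x^{-D}P(x,1,Mz+h)$, with $M$ and $h$ defined over $\CC(x^{1/e})$. Put $W=\ord_0\det M$. As in the diagonal case, $A(v_p)=W-D$ and $\sigma(v_p)=\frac13(W-\frac D3)$. So Lemma~\ref{lem:filling} gives
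\begin{equation}\label{eq:mu}
6a\mu_p=(6a-1)D-(6a-3)W .
\end{equation}
For any $t$, put $\kappa=\frac{3+t}4$, and let $\Phi$ be an $\mathrm{SL}_4$-invariant of bidegree $(r,tr)$ with $r>0$. Evaluating it on $(\sum z_0^jP_j,z_0)$ gives a binary form $\Phi(P)$ of degree $3a(1-\kappa)r$. The above substitution multiplies $\Phi(P)$ by $(x^{-D}(\det M)^\kappa)^r$. Therefore, whenever $x^{-D}P(x,1,Mz+h)$ has $t$-semistable reduction,
\begin{equation}\label{eq:invariants}
D-\kappa W=\min_\Phi\frac{\mult_p\Phi(P)}r\leq3a(1-\kappa).
\end{equation}
For $t=\frac{6a-9}{6a-1}$ we obtain $\mu_p=\min_\Phi\mult_p\Phi(P)/\deg\Phi(P)$.

\begin{lemma}\label{lem:cubic}
Let $n=3$ and $a\geq3$. Let $P\neq0$ be a form of degree $3a$ whose general fibre is not K-stable. Then, in suitable coordinates, one of the following holds.
\begin{itemize}
\item[(a)] There are weights with $u_1=u_2$ and $\Fut(P,\lambda)<0$.
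\item[(b)] The general fibre is K-semistable, and there are weights with $u_1=u_2$, $\Fut(P,\lambda)=0$ and $P^\lambda=z_1z_2z_3+g(x,y)$, where $g\neq0$.
\item[(c)] We have $a=3$ and $P=P^*$, where $P^*(x,1,z)=F(z-h)+l(z-h)^2$ with
\[
F=z_3(z_1z_3-z_2^2),\qquad l=z_1+2xz_2+x^2z_3,\qquad h=(x^4,-2x^3,x^2).
\]
\end{itemize}
If $P$ is homogeneous for some weights, then the change of coordinates in \textup{(a)} can be chosen to fix $x,y$ and to be homogeneous for those weights.
\end{lemma}

\begin{proof}
Let $Y$ be the general fibre. We use the weights in the following table, where $u_1=u_2=u$. The third column is a lower bound for $D$, so the fourth is an upper bound for $6a\Fut$.
\[
\begin{array}{l|c|c|c}
 & (au;w_1,w_2,w_3) & D & 6a\Fut\\ \hline
F=0\text{, or $E$ has a triple point} & (3;1,1,0) & 3 & 15-6a\\
\text{$E$ has a tacnode} & (4;2,1,0) & 4 & 19-6a\\
\text{$E$ has a cusp} & (6;3,2,0) & 6 & 27-6a\\
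\text{$Y$ is singular at a cusp or tacnode of $E$} & (4;3,2,0) & 6 & 15-6a\\
\text{$Y$ is of type $\sA_2$ at a node of $E$} & (2;3,3,0) & 6 & 0\\
\text{$Y$ is worse than $\sA_2$ at a node of $E$} & (1;2,2,0) & 4 & -2\\
\text{$Y$ is a cone over a smooth $E$} & (0;1,1,1) & 3 & -6\\
\text{$\sE_6$ away from $E$} & (0;6,4,3) & 12 & 6a-27\\
\text{$\sD_5$ away from $E$, with $l$ constant} & (0;4,3,2) & 8 & 6a-19
\end{array}
\]

In the first six rows the point of $E$ is $[0,0,1]$. In rows two to four its tangent line is $z_1=0$. Note that $Y$ is singular at this point exactly when $z_3^2$ does not occur in $P_1$. If $Y$ is singular at a node, we translate $z_1,z_2$ by forms in $x,y$ to get
\[
P=z_3\bigl(z_1z_2+g_2(x,y)\bigr)+P'(x,y,z_1,z_2).
\]
The point is of type $\sA_1$ if $g_2\neq0$. If $g_2=0$, it is of type $\sA_2$ exactly when $g=P'(x,y,0,0)\neq0$, and then the fifth row gives (b).

In the remaining cases $Y$ has isolated singularities, and it has a point of type $\tilde\sE_6$, $\sE_6$ or $\sD_5$ away from $E$. By \cite{BW} this is its only singular point, so it is given by $z=h$ with $h\in K^3$. Moreover
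\[
P(x,1,z)=F(z-h)+g\,l(z-h)^2,\qquad\text{hence}\qquad P_1=g\,l^2-\sum_ih_i\partial_iF .
\]
Here $g\in K$ vanishes in the first case. In the other two cases $l$ is the tangent line at a smooth point of $E$, and it is not a component of $E$. In the case $\sE_6$ it is a flex tangent, so it is constant.

Let $J=\langle\partial_1F,\partial_2F,\partial_3F\rangle$, which has dimension $3$. Suppose that $l$ is constant, say $l=z_1$, tangent at $[0,0,1]$. Then $z_1^2\notin J$. Indeed, if $\sum c_i\partial_iF=z_1^2$, evaluation at $[0,0,1]$ gives $c_1=0$, and restriction to $z_1=0$ gives $c_2=0$. So $F$ would be linear in $z_3$, hence singular at $[0,0,1]$. It follows that, if $g=0$ or $l$ is constant, the $h_i$ are polynomials of degree at most $a$. We translate by them and use the last three rows.

If $P$ is homogeneous for some weights, the points and lines used so far can be taken to be fixed by the corresponding $\Gm$. The translations are the unique solutions of homogeneous linear equations. This gives the last assertion.

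It remains to treat the case where $a=3$ and $l$ is not constant. The point of tangency then moves on a rational component of $E$ of degree at least $2$. With a parameter $\zeta$ on that component, the possibilities are as follows.
\[
\begin{array}{c|c|c}
F & \text{coefficients of }l & \deg(\zeta\mapsto[l^2\bmod J])\\ \hline
z_1z_2z_3+z_1^3+z_2^3 & (2\zeta-\zeta^4,\ 2\zeta^3-1,\ \zeta^2) & 8\\
z_1z_3^2-z_2^3 & (1,\ -3\zeta^2,\ 2\zeta^3) & 5\\
z_2(z_1z_3-z_2^2) & (1,\ 2\zeta,\ \zeta^2) & 4\\
z_3(z_1z_3-z_2^2) & (1,\ 2\zeta,\ \zeta^2) & 2
\end{array}
\]
Since $g\,l^2\equiv P_1\bmod J$ has degree at most $3$ in $x$, we are in the last row, and we may assume that $\zeta=x$. Then
\[
l^2=z_1^2+4xz_1z_2+5x^2z_2^2+x^4\partial_1F-2x^3\partial_2F+x^2\partial_3F .
\]
So $g$ is a polynomial, and after a translation $h=g\cdot(x^4,-2x^3,x^2)$. Now $P_3=7g^3x^8$ has degree at most $9$, so $g$ is constant. Rescaling $x$ and $y$ gives (c).
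\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $a\geq3$; the case $a=2$ is treated in Proposition~\ref{prop:sharp}. We show that each of the three K-stability notions is equivalent both to its GIT counterpart and to the corresponding condition of Theorem~\ref{thm:main}.

We begin with two properties of $P^*$. It is homogeneous of weight $8$ for $\lambda^*=(1,0;4,3,2)$, and $\Fut(P^*,\pm\lambda^*)=\pm\frac49$. So it is GIT unstable. Next, an element of $G$ which fixes $x$, $y$ and the line $\CC P^*$ preserves all the tangent lines of the conic. It is therefore a homothety with centre $h$, hence trivial. So the stabiliser of $\CC P^*$ embeds in $\mathrm{GL}_2$, and $\deg$ and $\lambda^*$ generate a maximal torus of it.

If $X$ is K-semistable, then $P$ is GIT semistable by Remark~\ref{rem:weights}. Now let $P$ be GIT semistable. We prove (ss), which implies K-semistability. The general fibre is K-semistable by Lemma~\ref{lem:cubic}.

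Fix $p=(x=0)$. Minimise $\Fut(P,\lambda)$ over all choices of $z_1,z_2,z_3$ and all weights with $(u_1,u_2)=(1,0)$. Only finitely many sets of monomials can occur in $P$. For each of them $\Fut$ is a non-negative, convex, rational piecewise linear function of $w$. So the minimum is attained, say at $\lambda$.

Suppose that $P^\lambda$ is in case (a) of Lemma~\ref{lem:cubic}, with weights $\lambda'$. We may assume that $\lambda$ and $\lambda'$ refer to the same coordinates, and that $\lambda'$ vanishes on $x,y$. For small $\eta>0$ we have
\[
\Fut(P,\lambda+\eta\lambda')=\Fut(P,\lambda)+\eta\Fut(P^\lambda,\lambda'),
\]
which contradicts minimality. So either the general fibre of $P^\lambda$ is K-semistable, or $P^\lambda$ is equivalent to $P^*$. In the first case \eqref{eq:monomial} gives $\frac12-\mu_p=\Fut(P,\lambda)\geq0$.

In the second case $\lambda$ is conjugate to $\lambda^*$ or to $\deg-\lambda^*$. The latter is excluded because $\Fut(P,\lambda)\geq0$. So $\lambda$ defines a model with $(W,D)=(9,8)$ whose reduction is $\frac59$-semistable. Hence the minimum in \eqref{eq:invariants} is zero for $t=\frac59$, $\kappa=\frac89$. Now let $W,D$ refer to a filling at $p$. Its special fibre is semistable at both ends of the chamber $(\frac37,\frac59)$. So \eqref{eq:invariants} gives $D=\frac89W$ and $D-\frac67W\leq\frac97$. Thus $W\leq\frac{81}2$, and by \eqref{eq:mu} we get $\mu_p=W/162\leq\frac14$. This proves (ss).

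Next, let $P$ be GIT polystable. If the general fibre is not K-stable, we are in case (b). Then $\Phi(P^\lambda)=\Phi(P)$ for all $\Phi$ with $t=\frac{6a-9}{6a-1}$, so $P^\lambda$ satisfies (ss). Hence $P$ is equivalent to $P^\lambda=z_1z_2z_3+g$, and its general fibre is K-polystable.

If $\mu_p=\frac12$ for some $p$, take the minimising $\lambda$ above. Then $\Fut(P,\lambda)=0$, and the fibres of $P^\lambda$ over $xy\neq0$ are K-semistable. Applying \eqref{eq:monomial} to $\lambda$ and to $\deg-\lambda$ shows that $P^\lambda$ satisfies (ss). Hence $P$ is equivalent to $P^\lambda$, which has a $\Gm$-action that is non-trivial on $\PP^1$. So (ps) holds. Both of these degenerations have infinite stabiliser, so (s) holds if $P$ is GIT stable.

Under (ps), either the general fibre is K-stable or $E$ is a triangle. So $X$ is K-polystable by Lemma~\ref{lem:sufficient}.

Finally, let $X$ be K-polystable. The closure of $G\cdot P$ contains a GIT polystable form $P'$. It defines a K-semistable isotrivial degeneration $X'$ of $X$, so $X'\cong X$ because K-polystable points are closed in the K-moduli stack. The group $\Aut^0(X)$ preserves the class of $H_x$, so the stabiliser of $P$ has dimension $\dim\Aut(X)$, and similarly for $P'$. Thus the two orbits have the same dimension, and they coincide. So $P$ is GIT polystable, and it is GIT stable if $X$ is K-stable.
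\end{proof}

\begin{lemma}\label{lem:fibre}
Let $n$ and $a$ be as in Theorem~\ref{thm:smooth}. Let $Y\subset\PP^n$ be a hypersurface of degree $n$ such that $E=Y\cap(z_0=0)$ is smooth. If $Y$ is not a cone over $E$, then $(Y,(1-\eps)E)$ is K-stable.
\end{lemma}

\begin{proof}
The singularities of $Y$ are isolated and lie away from $E$. For $n=3$ the lemma follows from the classification recalled above. Let $n\geq4$. Then $\eps\leq\frac n{(n+1)^2}<\frac{n-2}{n(n-1)}$, so we can fix a rational $\gamma$ with $(n-1)\eps<\gamma<\frac{n-2}n$.

The pair $(E,\gamma\Gamma)$ is klt for every effective $\Gamma\sim_\QQ\cO_E(1)$. We recall the argument of \cite{Che}. By Pukhlikov's lemma \cite[Lemma~6]{dF}, $\Gamma$ has multiplicity at most $1$ along every curve, so a non-klt point would be isolated. A general projection to $\PP^{n-2}$ would then give a divisor of degree $\gamma n<n-2$ with an isolated non-klt point. This contradicts Nadel vanishing for $\cO(-1)$.

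Let $v$ be a valuation on $Y$. Put $A=A_{Y,E}(v)$, and define $\sigma(v)$ as for horizontal valuations. Set $z_0=1$. Let $s$ be a polynomial of degree $j\geq1$ whose top degree part is not divisible by $F$. We claim that
\begin{equation}\label{eq:claim}
v(s)\leq jnA/\gamma .
\end{equation}
The divisor $\Gamma=\frac1j\ddiv s+E$ is effective and does not contain $E$. By inversion of adjunction, $(Y,E+\gamma\Gamma)$ is plt near $E$. This proves \eqref{eq:claim} if the centre of $v$ meets $E$.

Otherwise the centre is a point, which we take to be the origin. Let $\tau=\min v(z_i)>0$, and let $L$ be a general hyperplane section through the origin. For $0\leq\gamma'<1-\gamma$, the multiplier ideal of $(Y,\gamma\Gamma+\gamma'L)$ is trivial near $E$, and its $H^1$ is zero by Nadel vanishing. So it has colength at most $1$. Therefore $\tau+A>\gamma v(s)/j+\gamma'\tau$. Letting $\gamma'\to1-\gamma$ gives
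\[
v(s)\leq j(\tau+A/\gamma).
\]
Taking $s=z_i$ shows that $A\geq0$. Since $Y$ is not a cone, $F$ coincides on $Y$ with a non-zero polynomial of degree at most $n-1$. So $n\tau\leq v(F)\leq(n-1)(\tau+A/\gamma)$, that is, $\tau\leq(n-1)A/\gamma$. This proves \eqref{eq:claim}, and also shows that $A>0$ in this case.

Choose a basis of $H^0(Y,jE)$ compatible with $v$ and with the degree. Its mean degree is asymptotic to $\frac{n-1}nj$. So $\sigma(v)\leq(n-1)A/\gamma$, and $\beta(v)=A-\eps\sigma(v)$ is positive whenever $A>0$. If $A=0$, then $v$ is a multiple of $\ord_E$ and $\sigma(v)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
If $g=0$, the weights $(0,0;1,\dots,1)$ have negative $\Fut$. Assume that $g\neq0$. For $p=(x=0)$ put
\[
\rho=\min_I\frac{\mult_pg_I}{n-|I|},\qquad\lambda=(1,0;\rho,\dots,\rho).
\]
The polynomial $P^\lambda(1,1,z)$ has top degree part $F$ and is different from $F$. Its part of degree $n-1$ lies in the chosen complement, so it is not of the form $F(z-h)$. By Lemma~\ref{lem:fibre}, the general fibre of $P^\lambda$ is K-stable. For the same reason, so is that of $P$. Now \eqref{eq:monomial} gives
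\[
\mu_p=\frac\rho a=\min_I\frac{\mult_pg_I}{\deg g_I},\qquad\beta_X(v_p)=\frac{n-1}{n+1}(1-2\mu_p).
\]
By Lemma~\ref{lem:sufficient}, $X$ is therefore K-semistable (resp.\ K-stable) if and only if all $\mu_p\leq\frac12$ (resp.\ $<\frac12$). This is the Hilbert--Mumford criterion for $g$.

The tuple $g$ is polystable and not stable exactly when, in suitable coordinates, every $g_I$ is a scalar multiple of a power of $xy$. In that case (ps) holds, so $X$ is K-polystable by Lemma~\ref{lem:sufficient}.

Conversely, let $X$ be K-polystable with $\mu_p=\frac12$. Then $v_p$ is induced by a $\Gm$-action. The inverse action gives a valuation with $\beta_X=0$ over another point, say $q=(y=0)$. By \eqref{eq:vertical} we have $\mu_q\geq\frac12$. So every $g_I$ is a scalar multiple of a power of $xy$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KE}]
If $g$ is not stable, there is a point $p$ with $\mult_pg_I\geq\frac a2(n-|I|)\geq n-|I|$ for all $I$. Then $X$ has multiplicity $n$ at the point $z=0$ over $p$. So our assumption implies that $X$ is K-stable, and the KE metric exists by \cite{Li22,LXZ}. If $X$ is quasi-smooth, then both $E$ and $X\setminus E$ are smooth, because $a\geq2$.
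\end{proof}

We end with the examples which show that the bounds on $a$ are needed.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item The conclusion of Theorem~\ref{thm:smooth} fails if $n\geq4$ and $2\leq a\leq2n-4$, and if $n=3$ and $2\leq a\leq4$.
\item The sextic $z_1^3+z_2^3+z_3^3+(xz_2+yz_1)^2+x^2z_1^2=0$ in $\PP(1,1,2,2,2)$ is K-stable, but it has $\mu_p=\frac12$ at $p=(x=0)$.
\item The sextic $z_1^3+z_2^3+z_3^3+\bigl(x(z_1-z_3)+y(z_2-z_3)\bigr)^2=0$ in $\PP(1,1,2,2,2)$ is GIT semistable, but it is not K-semistable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $F=z_1^n+z_1z_2^{n-1}+z_3^n+\dots+z_n^n$ and $P=F+g(x,y)z_1^{n-1}$, where $g$ has $a$ distinct roots. Then $E$ is smooth, $z_1^{n-1}\notin\langle\partial_iF\rangle$, and $g$ is semistable. Give weight $0$ to $x,y$, weights $n(n-1)$ and $n(n-2)$ to $z_1$ and $z_2$, and weight $(n-1)^2$ to the other $z_i$. Then
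\[
\Fut=n-2-\frac{2\bigl((n-1)^3+n-2\bigr)}{(n+1)a}.
\]
This is negative for $a<2n-4+\frac{8n-14}{(n+1)(n-2)}$.

(2) For $a=2$, a pair is K-stable if $E$ is reduced and $Y$ has only $\sA_2$ points, all away from $E$ \cite[Theorem~2.1]{GM}. A fibre with $x\neq0$ is a cyclic triple plane branched along a cubic with only nodes, and $E$ is smooth. So it is K-stable.

At $p$ we substitute $z\mapsto(x^6z_1-x^5z_2,\,x^4z_2,\,x^4z_3)$ and divide by $x^{12}$. The reduction is $z_2^3+z_3^3+z_0(z_1^2+z_2^2)$, which is K-stable. Here $(W,D)=(14,12)$, so $\mu_p=\frac12$ by \eqref{eq:mu}. By Proposition~\ref{prop:key} and Lemma~\ref{lem:filling}, we have $\beta_X(v)>0$ unless $v$ is a multiple of $v_p$.

To compute $\beta_X(v_p)$, add a variable $q=xz_2+yz_1$ of degree $3$. The values of $v_p$ on $x,y,z_1,z_2,z_3,q$ are $1,0,5,4,4,6$. The initial forms of the two equations are $xz_2+yz_1$ and $q^2+z_2^3+z_3^3+x^2z_1^2$. They define an integral complete intersection. By Remark~\ref{rem:weights},
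\[
\beta_X(v_p)=\tfrac12+13\cdot\tfrac34+(6-5)\cdot\tfrac56-12\cdot\tfrac{11}{12}=\tfrac1{12}>0 .
\]

(3) Add the variable $q=x(z_1-z_3)+y(z_2-z_3)$, and give $x,y,z_1,z_2,z_3,q$ the weights $0,0,2,2,2,3$. Then $\Fut=6\cdot\frac34+(3-2)\cdot\frac56-6\cdot\frac{11}{12}=-\frac16$. So $X$ is not K-semistable.

Suppose that $P$ is GIT unstable in coordinates $x',y',m_i+h_i(x,y)$, where the $m_i$ are linear forms in $z$. We may assume that $D=0$, $u_1\geq u_2$ and $w_1\geq w_2\geq w_3$. Then $-U>\frac32W$. Since $E$ is smooth, $w_2\geq0$ and $w_1+2w_3\geq0$. So $\theta=\max(2w_2,w_1+w_3)$ satisfies
\[
\theta\leq\tfrac32W,\qquad\theta+w_1+w_2\leq3W .
\]

Write $q=x'l_1+y'l_2$, where $l_1,l_2$ span the linear forms which vanish at $[1,1,1]$. Let $Q_1,Q_2,Q_3$ be the coefficients of $y'^2,x'y',x'^2$ in the new $P_1$, viewed as quadrics in the $m_i$. Their weights are at least $-2u_2$, $-U$ and $-2u_1$. Modulo $J=\langle z_1^2,z_2^2,z_3^2\rangle$ they are $l_2^2$, $2l_1l_2$ and $l_1^2$, so they are linearly independent modulo $J$.

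Since $-2u_2\geq-U>\theta$, the quadrics $Q_1,Q_2$ span $\langle m_1^2,m_1m_2\rangle$. Hence $-U\leq w_1+w_2$ and $-2u_1\leq\theta$. The second inequality gives $-2u_2>3W-\theta\geq w_1+w_2$, so $Q_1$ is a multiple of $m_1^2$. The first gives $w_1+w_2+3w_3<0$, hence $w_3<0$ and $w_2+2w_3<0$. So $m_1$ is tangent to $E$ at the point $o=(m_1=m_2=0)$. Modulo $J$ we now have
\[
\langle m_1^2\rangle=\langle l_2^2\rangle,\qquad m_1\langle m_1,m_2\rangle=l_2\langle l_1,l_2\rangle .
\]

Suppose that $m_1$ involves all three $z_i$. The first equality then shows that $l_2$ is proportional to $m_1$. Multiplication by $m_1$ is injective modulo $J$, so the second equality gives $o=[1,1,1]$. But this point is not on $E$.

Otherwise, up to a permutation, $m_1=z_1+\xi z_2$ with $\xi^3=1$, and $\langle m_1,m_2\rangle=\langle m_1,z_3\rangle$. The first equality shows that $l_2$ is proportional to $z_1-z_2$. The second then gives $\xi=-1$, a contradiction.
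\end{proof}

\end{document}
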